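\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Norms of multiplication operators: a short proof]
{Norms of multiplication operators: a short proof of the
Huang--Sukochev--Xu--Zhu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 46L52; 47B47}

\begin{abstract}
Let $a,b$ be $\tau$-measurable operators affiliated with a semi-finite factor
$(\cM,\tau)$, and let $E(0,\infty)$ be a symmetrically normed function space.
Answering a question of Fialkow and Loebl, Huang, Sukochev, Xu and Zhu proved
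that $S_{a,b}:x\mapsto axb$ maps $\cM$ into $E(\cM,\tau)$ exactly when
$\mu(a)\mu(b)\in E(0,\infty)$, and that then
\[
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{\mu(a)\mu(b)}_{E(0,\infty)}.
\]
We give a short proof of this theorem in full generality. For the lower
estimate, we round the spectra of $a$ and $b$ and match eigenspaces; one
construction covers all factors and all operators. The upper estimate,
previously deduced from two theorems on uniform submajorisation, is derived
from Horn's inequality and majorisation in $\mathbb R^n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background of multiplication operators}
Two bounded operators $a,b$ on a Hilbert space $\cH$ determine the
\emph{multiplication operator} $S_{a,b}(x)=axb$ on $B(\cH)$. Fialkow and Loebl
\cite[Theorems 5.6 and 5.7]{FL} showed that the product $\mu(a)\mu(b)$ of the
singular value sequences decides which ideals contain the range of $S_{a,b}$.
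They computed the norm of $S_{a,b}$ as a map into a Schatten class, determined
it within a factor of $2$ for the ideals given by symmetric norming functions,
and asked the following \cite[pp.~572, 577]{FL}.

\begin{question}\label{q}
If $S_{a,b}$ maps $B(\cH)$ into a norm ideal, is its norm equal to the norm of
$\mu(a)\mu(b)$ in the corresponding sequence space?
\end{question}

\subsection{The symmetrically normed case}
Huang, Sukochev, Xu and Zhu answered Question~\ref{q} by the following theorem
(see Section~\ref{s2} for the notation). The aim of this note is to give a
simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{HSXZ}}]\label{main}
Let $\cM$ be a factor with a semi-finite faithful normal trace $\tau$, let
$E=E(0,\infty)$ be a symmetrically normed function space, and let
$a,b\in S(\cM,\tau)$. Then $S_{a,b}(\cM)\subseteq E(\cM,\tau)$ if and only if
$\mu(a)\mu(b)\in E$. In this case,
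\[
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{\mu(a)\mu(b)}_{E}.
\]
\end{theorem}

The lower estimate requires a partial isometry which lines up the spectral
projections of $a$ and $b$. This idea goes back to \cite{FL}, and its
implementation in \cite[Lemmas 3.3--3.5]{HSXZ} occupies most of the proof there
(see also \cite[Section 4]{HPSX}). That argument partitions the domain of
$\mu(a)$ and $\mu(b)$ and encloses $a,b$ between step operators. It
distinguishes continuous from discontinuous singular value functions, and two
kinds of behaviour at infinity; it is written for atomless factors, with the
atomic case left as an analogue. We instead round the \emph{values} of $a$ and
$b$ by functional calculus. For the rounded operators $a_0,b_0$, the equation
$\mu(a_0wb_0)=\mu(a_0)\mu(b_0)$ can be solved exactly, just by cutting
eigenspaces into pieces of prescribed trace (Lemma~\ref{lower}). Continuity and
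behaviour at infinity play no role, and atomic factors are included.

The upper estimate would follow from Horn's classical inequality \eqref{horn}
if every symmetric norm respected Hardy--Littlewood submajorisation, but this is
false (see e.g. \cite{KS,Huang}). In \cite{HSXZ}, the difficulty is met by
quoting two theorems: $ab$ is uniformly submajorised by $\mu(a)\mu(b)$
(Sukochev \cite[Theorem 7]{S16}; see also \cite[Section 6]{DDSZ}), and symmetric
norms respect uniform submajorisation (Kalton and Sukochev \cite{KS}; see
\cite[Corollary 3.4.3]{LSZ}). We use neither. Lemmas~\ref{truncation}
and~\ref{average} are variants of these two results, and both are proved in
full. The underlying ideas come from those works: one discards the top of the
spectrum before applying a classical submajorisation, and one dominates a
function by averages of rearrangements built on geometric blocks. Our variants
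compare integrals over intervals of \emph{equal length}, so that sampling on an
arithmetic progression leads directly to majorisation in $\mathbb R^n$.

Thus the proof of Theorem~\ref{main} rests only on the textbook facts listed in
Section~\ref{s2}. Even the triangle inequality in $E(\cM,\tau)$, itself a
theorem of \cite{KS}, is not needed.

\subsection{The symmetrically quasi-normed case}
Since Lemma~\ref{lower} is a pointwise estimate, it also shortens the proofs of
the following results, which are Theorem~1.2 of \cite{HSXZ} and, with an
explicit constant, the corollary in Section~3 of that paper.

\begin{theorem}\label{main2}
Let $\cM,\tau,a,b$ be as in Theorem~\ref{main}, and let $E$ be a symmetrically
quasi-normed function space with modulus of concavity $C_E$. Then
$S_{a,b}(\cM)\subseteq E(\cM,\tau)$ if and only if $\mu(a)\mu(b)\in E$. In this
case,
\[
\norm{\mu(a)\mu(b)}_E\le\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}
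\le 2C_E\norm{\mu(a)\mu(b)}_E .
\]
The first inequality is an equality if $\norm{\cdot}_E$ is monotone with respect
to logarithmic submajorisation.
\end{theorem}

For the last assertion only, we quote the Weyl inequality of \cite{DDSZ}, as is
done in \cite{HSXZ}.

\section{Preliminaries}\label{s2}

Throughout, $\cM$ is a von Neumann algebra with a semi-finite faithful normal
trace $\tau$. We write $|I|$ for the Lebesgue measure of $I\subseteq(0,\infty)$,
and use ``decreasing'' and ``increasing'' in the wide sense. General references
are \cite{DPS,FK}.

\subsection{$\tau$-measurable operators}
Let $S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators, and let
$e^x$ be the spectral measure of a self-adjoint operator $x$. The distribution
function and the singular value function of $x\in S(\cM,\tau)$ are
\[
d_x(s)=\tau\big(e^{|x|}(s,\infty)\big),\qquad
\mu(t;x)=\inf\{s\ge0: d_x(s)\le t\}.
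\]
Both are decreasing and right-continuous, $\mu(x)$ is finite on $(0,\infty)$, and
\begin{equation}\label{inverse}
\mu(t;x)>s\iff t<d_x(s),\qquad s\ge0,\ t>0.
\end{equation}
We use the following properties, valid for $x,y\in S(\cM,\tau)$ and $s,t>0$
\cite[Lemma 2.5]{FK}.
\begin{enumerate}
\item[(P1)] $\mu(z_1xz_2)\le\mu(x)$ for contractions $z_1,z_2\in\cM$, and
$\mu(x)\le\mu(y)$ if $0\le x\le y$.
\item[(P2)] $\mu(s+t;x+y)\le\mu(s;x)+\mu(t;y)$ and
$\mu(s+t;xy)\le\mu(s;x)\mu(t;y)$.
\item[(P3)] $\mu(\phi(x))=\phi(\mu(x))$ if $x\ge0$ and $\phi$ is continuous and
increasing on $[0,\infty)$ with $\phi(0)=0$.
\end{enumerate}
Horn's inequality \cite[Theorem 4.2(iii)]{FK} is needed for bounded operators
only:
\begin{equation}\label{horn}
\int_0^t\mu(s;xy)\,ds\le\int_0^t\mu(s;x)\mu(s;y)\,ds,\qquad x,y\in\cM,\ t>0.
\end{equation}

Suppose that $\cM$ is a factor (see \cite[Chapters 6 and 8]{KR}). Then
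projections of the same finite trace are equivalent. In type II, a projection
$e$ has subprojections of every finite trace $t\in[0,\tau(e)]$. In type I, the
same holds for those $t$ which are integer multiples of the trace $\kappa$ of a
minimal projection, and every singular value function is constant on each
interval $[j\kappa,(j+1)\kappa)\cap(0,\infty)$, $j=0,1,\dots$.

\subsection{Symmetric spaces}
Let $S(0,\infty)$ be the algebra $S(\cM,\tau)$ for $\cM=L_\infty(0,\infty)$ with
the Lebesgue integral. Here $\mu(f)$ is the decreasing rearrangement of $|f|$.

\begin{definition}
A (quasi-)normed linear subspace $E$ of $S(0,\infty)$ is a symmetrically
(quasi-)normed function space if the conditions $g\in E$, $f\in S(0,\infty)$ and
$\mu(f)\le\mu(g)$ imply that $f\in E$ and $\norm f_E\le\norm g_E$.
\end{definition}

Completeness is not assumed. The modulus of concavity $C_E$ is the least
$C\ge1$ such that $\norm{f+g}_E\le C(\norm f_E+\norm g_E)$ for all $f,g\in E$.
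We put $E(\cM,\tau)=\{x\in S(\cM,\tau):\mu(x)\in E\}$ and
$\norm x_{E(\cM,\tau)}=\norm{\mu(x)}_E$, so that
\[
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}
=\sup\{\norm{\mu(axb)}_E: x\in\cM,\ \norm x_{\cM}\le1\}.
\]

\subsection{Majorisation}
Let $u,v\in[0,\infty)^n$ be decreasing vectors such that
$\sum_{j\le l}u(j)\le\sum_{j\le l}v(j)$ for $1\le l\le n$. By the classical
theorem of Hardy, Littlewood, P\'olya and Rado \cite[5.A.9 and 4.C.1]{MOA}, $u$
lies coordinatewise below a convex combination of permutations of $v$:
\begin{equation}\label{rado}
u\le\sum_{\pi\in\mathfrak S_n}\theta_\pi\,(v\circ\pi),\qquad
\theta_\pi\ge0,\quad\sum_{\pi\in\mathfrak S_n}\theta_\pi=1.
\end{equation}

The remaining notions concern Theorem~\ref{main2} only. We write
$x\in L_{\log_+}$ if $\log_+\mu(x)$ is integrable near $0$. For such elements,
$x\prec\prec_{\log}y$ means that $\int_0^t\log\mu(x)\le\int_0^t\log\mu(y)$ for
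all $t>0$. The quasi-norm of $E$ is \emph{monotone with respect to logarithmic
submajorisation} if $f\prec\prec_{\log}g$ and $g\in E$ imply that $f\in E$ and
$\norm f_E\le\norm g_E$. The Weyl inequality \cite[Theorem 4.2]{DDSZ} states that
$xy\prec\prec_{\log}\mu(x)\mu(y)$ for $x,y\in L_{\log_+}$.

\section{Proof of Theorems \ref{main} and \ref{main2}}

The first lemma is the whole of the lower estimate. It takes the place of
\cite[Lemmas 3.3--3.5]{HSXZ}.

\begin{lemma}\label{lower}
Let $\cM$ be a factor, let $0\le a,b\in S(\cM,\tau)$ and let $\rho>1$. There is
a partial isometry $w\in\cM$ such that $\mu(awb)\ge\rho^{-2}\mu(a)\mu(b)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: rounding.}
Let $\varphi(0)=0$ and $\varphi(y)=\rho^k$ for $\rho^k\le y<\rho^{k+1}$,
$k\in\mathbb Z$. Put $a_0=\varphi(a)$ and $b_0=\varphi(b)$. Since
$y/\rho\le\varphi(y)\le y$, we have $a_0\ge a/\rho$ and $b_0\ge b/\rho$, while
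$a_0=z_1a$ and $b_0=bz_2$ for some contractions $z_1,z_2\in\cM$. By (P1), it
suffices to find a partial isometry $w$ with
\begin{equation}\label{exact}
\mu(a_0wb_0)=\mu(a_0)\mu(b_0).
\end{equation}
The function $d_{a_0}$ is constant on each interval $[\rho^{k-1},\rho^k)$. By
\eqref{inverse}, the non-zero values of $\mu(a_0)$ are therefore powers of
$\rho$, and $\mu(t;a_0)=\rho^k$ exactly when
$d_{a_0}(\rho^k)\le t<d_{a_0}(\rho^{k-1})$. As
$d_{a_0}(\rho^{k-1})=d_{a_0}(\rho^k)+\tau(e^{a_0}\{\rho^k\})$, we obtain, whether
or not these traces are finite,
\begin{equation}\label{room}
|\{t:\mu(t;a_0)=\alpha\}|\le\tau(e^{a_0}\{\alpha\}),\qquad\alpha>0.
\end{equation}
The same applies to $b_0$.

\textbf{Step 2: matching.}
By Step 1, the set $\{\mu(a_0)\mu(b_0)>0\}$ can be partitioned into at most
countably many bounded intervals $I_1,I_2,\dots$ such that $\mu(a_0)$ and
$\mu(b_0)$ have constant values $\alpha_n$ and $\beta_n$ on $I_n$. In type I, we
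take intervals of the form $[j\kappa,(j+1)\kappa)\cap(0,\infty)$. Choose
successively pairwise orthogonal projections
\[
p_n\le e^{a_0}\{\alpha_n\}\quad\text{with}\quad\tau(p_n)=|I_n|.
\]
This is possible: by \eqref{room}, the part of $e^{a_0}\{\alpha_n\}$ not used
before the $n$-th step has trace
\[
\tau(e^{a_0}\{\alpha_n\})-\sum_{k<n,\ \alpha_k=\alpha_n}|I_k|\ \ge\ |I_n|.
\]
In the same way, choose pairwise orthogonal projections
$q_n\le e^{b_0}\{\beta_n\}$ with $\tau(q_n)=|I_n|$. Since $\cM$ is a factor,
there are $w_n\in\cM$ with $w_n^*w_n=q_n$ and $w_nw_n^*=p_n$. The strong sum
$w=\sum_nw_n$ is a partial isometry, and its initial projection $q=\sum_nq_n$
commutes with $b_0$. For $z=a_0wb_0$, we have
\[
zq_n=\alpha_n\beta_nw_n,\qquad z^*w_n=\alpha_n\beta_nq_n,\qquad
z(\mathbf 1-q)=0.
\]
Hence $|z|=\sum_n\alpha_n\beta_nq_n$. This operator has the same distribution
function as $\sum_n\alpha_n\beta_n\chi_{I_n}=\mu(a_0)\mu(b_0)$. The latter
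function is decreasing and right-continuous, so \eqref{exact} follows.
\end{proof}

We turn to the upper estimate, for which $\cM$ need not be a factor. The next
lemma is our substitute for \cite[Theorem 7]{S16}.

\begin{lemma}\label{truncation}
Let $0\le a,b\in S(\cM,\tau)$, let $x\in\cM$ be a contraction, and put
$g=\mu(a)\mu(b)$. For every integer $N\ge2$,
\[
\Big(1-\frac1N\Big)\int_{2Ns}^{2Ns+t}\mu(y;axb)\,dy\le\int_s^{s+t}g(y)\,dy,
\qquad s,t>0.
\]
\end{lemma}

\begin{proof}
Put $\sigma=Ns$ and $\theta=1-1/N$. Define the bounded operators
$a_1=\min\{a,\mu(\sigma;a)\}$ and $b_1=\min\{b,\mu(\sigma;b)\}$ by functional
calculus. By (P3),
\[
\mu(y;a_1)\mu(y;b_1)=g(\max\{\sigma,y\}),\qquad
\mu(\sigma;a-a_1)=\mu(\sigma;b-b_1)=0.
\]
In the decomposition
\[
axb=a_1xb_1+(a-a_1)xb+a_1x(b-b_1),
\]
the singular value functions of the last two terms vanish at $\sigma$, by (P2)
and right-continuity. Thus $\mu(2\sigma+y;axb)\le\mu(y;a_1xb_1)$, again by (P2).
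Now apply \eqref{horn} to $a_1$ and $xb_1$. Since $\mu(xb_1)\le\mu(b_1)$ and
$\max\{\sigma,y\}\ge(1-\theta)\sigma+\theta y=s+\theta y$, we get
\[
\int_0^t\mu(2\sigma+y;axb)\,dy\le\int_0^tg(\max\{\sigma,y\})\,dy
\le\int_0^tg(s+\theta y)\,dy\le\frac1\theta\int_s^{s+t}g.\qedhere
\]
\end{proof}

The last lemma is a form of the Kalton--Sukochev monotonicity theorem \cite{KS}.
We apply \eqref{rado} on infinitely many blocks with the same number of
permutations on each, so that the triangle inequality is used for finite sums
only.

\begin{lemma}\label{average}
Let $E$ be a symmetrically normed function space and let
$f,g:(0,\infty)\to[0,\infty)$ be decreasing. Suppose that $g\in E$ and that, for
some integer $c\ge1$,
\begin{equation}\label{shift}
\int_{cs}^{cs+t}f\le\int_s^{s+t}g,\qquad s,t>0.
\end{equation}
Then $f\in E$ and $\norm f_E\le\norm g_E$.
\end{lemma}

\begin{proof}
Fix integers $m\ge2$ and $L\ge1$. Put $\lambda=2c+1$ and $n=\lambda^m-\lambda$.

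\textbf{Step 1: one block.}
Let $k\in\mathbb Z$ and $h=\lambda^k$. For $1\le j\le n$, set
\begin{align*}
I_{k,j}&=[(2c+j)h,(2c+j+1)h), & u_k(j)&=f((2c+j)h),\\
J_{k,j}&=[jh,(j+1)h), & v_k(j)&=g((j+1)h).
\end{align*}
Then $f\le u_k(j)$ on $I_{k,j}$ and $v_k(j)\le g$ on $J_{k,j}$. All these
intervals have length $h$ and lie in the block $[\lambda^k,\lambda^{k+m})$, and
$I_{k,1},\dots,I_{k,n}$ partition $[\lambda^{k+1},\lambda^{k+m})$. By
monotonicity and \eqref{shift} with $s=2h$,
\[
h\sum_{j\le l}u_k(j)\le\int_{2ch}^{2ch+lh}f\le\int_{2h}^{2h+lh}g
\le h\sum_{j\le l}v_k(j),\qquad1\le l\le n.
\]
So \eqref{rado} applies to $u_k$ and $v_k$. List each permutation $\pi$ exactly
$\lceil L\theta_\pi\rceil$ times. The list has at most $L+n!$ entries. Padding it
arbitrarily, we obtain permutations $\pi_{k,i}$ such that
\begin{equation}\label{list}
Lu_k\le\sum_{i=1}^{L+n!}v_k\circ\pi_{k,i}.
\end{equation}

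\textbf{Step 2: averaging.}
Fix a residue class $R$ modulo $m$. The blocks with $k\in R$ are pairwise
disjoint. Put
\[
A_R=\bigcup_{k\in R}[\lambda^{k+1},\lambda^{k+m}),\qquad
g_i=\sum_{k\in R}\sum_{j=1}^nv_k(\pi_{k,i}(j))\chi_{I_{k,j}}.
\]
Each $g_i$ is equimeasurable with
$\sum_{k\in R}\sum_jv_k(j)\chi_{J_{k,j}}\le g$, so $g_i\in E$ and
$\norm{g_i}_E\le\norm g_E$. By \eqref{list}, we have
$Lf\chi_{A_R}\le\sum_{i=1}^{L+n!}g_i$. Hence $f\chi_{A_R}\in E$ and
$\norm{f\chi_{A_R}}_E\le(1+n!/L)\norm g_E$.

A point of $[\lambda^k,\lambda^{k+1})$ belongs to $A_R$ exactly when $k\notin R$.
Summing over the $m$ residue classes gives $\sum_Rf\chi_{A_R}=(m-1)f$. Therefore
$f\in E$ and
\[
\norm f_E\le\frac m{m-1}\Big(1+\frac{n!}L\Big)\norm g_E.
\]
Let first $L\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take polar decompositions $a=U|a|$ and $b=|b^*|V$. For $x\in\cM$, we have
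$axb=U(|a|x|b^*|)V$ and $|a|x|b^*|=U^*(axb)V^*$, so that
$\mu(axb)=\mu(|a|x|b^*|)$ by (P1). Likewise, $\mu(|a|)=\mu(a)$ and
$\mu(|b^*|)=\mu(b)$. We may thus assume that $a,b\ge0$. Put $g=\mu(a)\mu(b)$.

Suppose that $S_{a,b}(\cM)\subseteq E(\cM,\tau)$. Lemma~\ref{lower} shows that
$g\in E$ and $\norm{S_{a,b}}\ge\rho^{-2}\norm g_E$ for every $\rho>1$. Hence
$\norm{S_{a,b}}\ge\norm g_E$.

Conversely, suppose that $g\in E$, and let $x\in\cM$ be a contraction. By
Lemma~\ref{truncation}, the function $f=(1-1/N)\mu(axb)$ satisfies \eqref{shift}
with $c=2N$. Lemma~\ref{average} yields $\mu(axb)\in E$ and
$(1-1/N)\norm{\mu(axb)}_E\le\norm g_E$ for every $N\ge2$. Hence
$S_{a,b}(\cM)\subseteq E(\cM,\tau)$ and $\norm{S_{a,b}}\le\norm g_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first two paragraphs of the preceding proof apply unchanged. Suppose that
$g=\mu(a)\mu(b)\in E$, and let $x\in\cM$ be a contraction. By (P1) and (P2),
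$\mu(t;axb)\le g(t/2)$. The function $t\mapsto g(t/2)$ is equimeasurable with a
sum of two disjointly supported copies of $g$. It therefore belongs to $E$ and
has quasi-norm at most $2C_E\norm g_E$. This gives the inclusion of the range and
the upper estimate.

For the last assertion, we may assume that $a,b\ne0$. Iterating the dilation
estimate gives $\chi_{(0,1)}\in E$ and
$g(2^{-k})\norm{\chi_{(0,1)}}_E\le(2C_E)^k\norm g_E$ for $k\ge1$. Thus
$g\in L_{\log_+}$. Since $\mu(a)$ and $\mu(b)$ are bounded away from zero near
$0$, we also have $a,b\in L_{\log_+}$. The Weyl inequality now gives
$\mu(axb)\prec\prec_{\log}\mu(a)\mu(xb)\le g$, whence
$\norm{\mu(axb)}_E\le\norm g_E$.
\end{proof}

\begin{rem}
Lemma~\ref{average} also gives the Kalton--Sukochev monotonicity theorem in its
usual form. Let $f,g\ge0$ be decreasing, with $f$ uniformly submajorised by
$g\in E$. This means that, for some integer $c\ge1$, we have
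$\int_{cs}^tf\le\int_s^tg$ whenever $0<cs\le t$. For an integer $C>c$, comparing
mean values of decreasing functions gives
\[
\frac1t\int_{Cs}^{Cs+t}f
\le\frac{\int_{cs}^{Cs+t}f}{(C-c)s+t}
\le\frac{\int_{s}^{Cs+t}g}{(C-c)s+t}
\le\frac{C-1}{C-c}\cdot\frac1t\int_s^{s+t}g,\qquad s,t>0.
\]
Applying Lemma~\ref{average} to $\frac{C-c}{C-1}f$ and letting $C\to\infty$, we
obtain $f\in E$ and $\norm f_E\le\norm g_E$.
\end{rem}

\end{document}
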